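\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\bc}{{\mathbf{c}}}

\begin{document}

\title{A short proof for three families of cyclic and negacyclic codes supporting 3-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Few infinite families of constacyclic codes are known to support $3$-designs. Wang, Tang and Ding found one cyclic and two negacyclic families of dimension four with this property, and determined their weight distributions and the parameters of their duals. Their proofs and the later ones depend on root counts or determinant computations in an extension field. The purpose of this paper is to give one short, self-contained proof for all three families. Up to a scaling of the coordinates, the codewords are the lists of values of the sesquilinear forms on a projective line. A form vanishing at three points is, in a suitable basis, a multiple of $x^\sigma y-xy^\sigma$. The weight distributions, the dual distances and the designs all follow from this observation by counting.
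\end{abstract}

\begin{IEEEkeywords}
Cyclic code, negacyclic code, sesquilinear form, Steiner system, $t$-design.
\end{IEEEkeywords}

\section{Introduction}\label{sec-intro}

A \emph{$t$-$(v,\kappa,\lambda)$ design} is a set of $v$ points with a set of $\kappa$-subsets, the \emph{blocks}, such that any $t$ points lie in exactly $\lambda$ blocks. Its number $b$ of blocks satisfies
\begin{equation}\label{eq-blocks}
b\binom{\kappa}{t}=\lambda\binom{v}{t}.
\end{equation}
When $\lambda=1$ it is a \emph{Steiner system} $S(t,\kappa,v)$. Replacing each block by its complement gives the \emph{complementary design}.

An $[n,k,d]$ code over a finite field $F$ is a subspace of $F^n$ of dimension $k$ and minimum Hamming weight $d$. Its \emph{weight enumerator} is $\sum_i A_iz^i$, where $A_i$ counts the codewords of weight $i$. The codewords of a given weight \emph{support a design} if their distinct supports are the blocks of a design on the coordinate positions.

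Identify $\bc=(c_0,\ldots,c_{n-1})\in F^n$ with $\bc(X)=\sum_i c_iX^i$. Let $\eta\in F^*$, and let $h(X)\in F[X]$ be a monic divisor of $X^n-\eta$. The \emph{$\eta$-constacyclic code with check polynomial $h(X)$} is
\begin{equation}\label{eq-check}
\{\bc\in F^n : X^n-\eta \text{ divides } h(X)\bc(X)\}.
\end{equation}
It has dimension $\deg h$. It is \emph{cyclic} if $\eta=1$ and \emph{negacyclic} if $\eta=-1$.

Extending results of Ding and Tang \cite{DT20} and of Xiang, Tang and Liu \cite{XTL22}, Wang, Tang and Ding \cite{WTD23} studied a family of cyclic $[q+1,4]$ codes over $\gf(q)$ and two families of negacyclic $[q^2+1,4]$ codes over $\gf(q^2)$. Their main results \cite[Theorems 13, 22 and 32]{WTD23} give the weight distributions and show that these codes and their duals support $3$-designs. The proofs count the roots of a polynomial on the unit circle and find the dual distances by separate case analyses. They then use five Pless power moments and the Assmus--Mattson theorem.

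Several other proofs have appeared since. Xu, Wu, Lu and Cao \cite{XWLC24} treated a larger class of cyclic codes, deriving the weights from the designs through the MacWilliams identities. Wei, Qiang and Hong \cite{WQH26} reduced a $4\times4$ determinant over $\gf(q^2)$ to a condition on a cross-ratio, and obtained the weights by M\"obius inversion. They also showed that the Steiner system of the cyclic family is Witt's spherical geometry. Hu, Li, Wu and Zeng \cite{HLWZ26} generalized the negacyclic families, using Bluher's theorem \cite{Bluher04}, determinants, power moments and the Assmus--Mattson theorem.

This paper proves the three theorems of \cite{WTD23} at once, from linear algebra and basic facts on finite fields. The idea is to regard the coordinate positions as the elements of $\gf(Q^2)^*/\gf(Q)^*$, where $\gf(Q)$ is the alphabet, rather than as roots of unity. A change of basis over the alphabet then moves any three positions to $\infty,0,1$, where everything can be read off.

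The geometry behind this is known. Lemma~\ref{lem-three} below is essentially the smallest case of the results of Durante, Longobardi and Pepe \cite{DLP21} on twisted Veronese varieties, and the numbers of zeros it gives are those in \cite{Bluher04}. Betten \cite{Betten08} and Giuzzi and Pepe \cite{GP11} obtained constacyclic codes from twisted tensor products. Xu, Cao and Qu \cite{XCQ22} constructed linear codes with the parameters considered here. Triply transitive groups were applied to cyclic codes of length $q+1$ in \cite{LDMTT21}. Our space of forms is one of the invariant spaces studied by Wang, Wu and Hu \cite{WWH26}, and Baek and Kim \cite{BK26} use an equivalence between cyclic codes and codes of binary forms for a different family in characteristic two. What is added here is the direct identification of all three families with one code of forms, and the short proof that results.

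Section~\ref{sec-prelim} fixes the notation. Section~\ref{sec-general} proves one theorem on a family of constacyclic codes. Section~\ref{sec-three} checks that this family contains the codes of \cite{WTD23}, and Section~\ref{sec-final} concludes.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}

The following notation is kept throughout.
\begin{itemize}
\item $Q$ and $\sigma$ are powers of a prime $p$ with $1<\sigma<Q$, and $n=Q+1$.
\item $F=\gf(Q)$ and $K=\gf(Q^2)$. The conjugate of $w\in K$ is $\bar w=w^Q$.
\item $\gf(r)=\{t\in F:t^\sigma=t\}$, so that $r=p^{\gcd(m,s)}$ if $Q=p^m$ and $\sigma=p^s$. Note that $r<Q$. We assume $r>2$, which is automatic for odd $p$.
\end{itemize}

\subsection{The projective line and its sublines}

View $K$ as a two-dimensional vector space over $F$. The \emph{points} of its projective line $\PG(1,F)$ are the cosets $[w]=wF^*$ with $w\in K^*$. They form the cyclic group $K^*/F^*$ of order $n$.

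Any three distinct points can be written as
\begin{equation}\label{eq-frame}
[e_1],\quad [e_2],\quad [e_1+e_2]
\end{equation}
for some basis $(e_1,e_2)$ of $K$ over $F$. Indeed, a representative of the third point is a combination of representatives of the first two with nonzero coefficients, and the coefficients can be absorbed into the vectors. In particular, the invertible $F$-linear maps of $K$ act triply transitively on the points.

A \emph{subline} is a set of $r+1$ points of the form
\[
S(e_1,e_2)=\{[e_1]\}\cup\{[te_1+e_2]:t\in\gf(r)\},
\]
where $(e_1,e_2)$ is a basis. The points and sublines are, by definition, the points and blocks of Witt's \emph{spherical geometry} \cite{Witt38}.

\subsection{Sesquilinear forms}

Let $\cF$ be the $F$-span of the functions $w\mapsto L_1(w)^\sigma L_2(w)$, where $L_1,L_2:K\to F$ are $F$-linear. We call its elements \emph{forms}. The definition involves no basis, and the map $x\mapsto x^\sigma$ is additive. Hence, for \emph{every} basis $(e_1,e_2)$, the forms are exactly the functions
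\begin{equation}\label{eq-form}
f(xe_1+ye_2)=a_1x^{\sigma+1}+a_2x^\sigma y+a_3xy^\sigma+a_4y^{\sigma+1}\qquad(x,y\in F)
\end{equation}
with $a_1,\ldots,a_4\in F$. Since $f(tw)=t^{\sigma+1}f(w)$ for $t\in F$, it makes sense to say that $f$ vanishes at a point.

\section{A family of constacyclic codes supporting 3-designs}\label{sec-general}

We need two lemmas. The first describes the forms with three zeros.

\begin{lemma}\label{lem-three}
The space $\cF$ has dimension $4$, and vanishing at three distinct points imposes three independent linear conditions on it. The zero sets of the nonzero forms with at least three zeros are exactly the sublines. Any three distinct points lie on exactly one subline.
\end{lemma}

\begin{proof}
Write three distinct points as in (\ref{eq-frame}). By (\ref{eq-form}),
\[
f(e_1)=a_1,\qquad f(e_2)=a_4,\qquad f(e_1+e_2)=a_1+a_2+a_3+a_4 .
\]
These values can be prescribed arbitrarily, and they all vanish if and only if $f$ is a multiple of
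\[
f_0(xe_1+ye_2)=x^\sigma y-xy^\sigma .
\]
As $f_0(e_1)=0$ and $f_0(te_1+e_2)=t^\sigma-t$, the zero set of $f_0$ is $S(e_1,e_2)$. This set has $r+1<n$ points, so $f_0\neq0$ and $\dim\cF=4$. Every basis arises from a triple of points, so every subline is the zero set of a nonzero form. If a subline contains the three given points, that form is a multiple of $f_0$, and the subline is $S(e_1,e_2)$.
\end{proof}

Next we define the codes. Let $\mu\in F^*$, and let $\theta\in K^*$ be such that $[\theta]$ generates $K^*/F^*$. Consider the two conjugate pairs
\begin{equation}\label{eq-roots}
\{\mu\theta^{\sigma+1},\ \mu\bar\theta^{\sigma+1}\}\qquad\text{and}\qquad\{\mu\theta^\sigma\bar\theta,\ \mu\bar\theta^\sigma\theta\},
\end{equation}
and let $\Gamma$ be their union. The element $\omega=\theta/\bar\theta$ has order $n$, because $\omega^i=1$ if and only if $\theta^i\in F$. The four elements in (\ref{eq-roots}) are $\mu\bar\theta^{\sigma+1}\omega^j$ for $j=\sigma+1,0,\sigma,1$. So they are distinct and have a common $n$-th power $\eta$, which lies in $F^*$ as it is a norm. Thus
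\[
h(X)=\prod_{\gamma\in\Gamma}(X-\gamma)
\]
is a divisor of $X^n-\eta$ of degree $4$ in $F[X]$. It is the product of the minimal polynomials over $F$ of the two pairs. Let $\C_{\theta,\mu}$ be the $\eta$-constacyclic code of length $n$ over $F$ with check polynomial $h(X)$.

The second lemma says that the codewords are the forms.

\begin{lemma}\label{lem-code}
The map $f\mapsto\bc_f=\big(\mu^{-i}f(\theta^{-i})\big)_{i=0}^{n-1}$ is a linear isomorphism from $\cF$ onto $\C_{\theta,\mu}$.
\end{lemma}

\begin{proof}
The map is linear, and it is injective because $[\theta^{-i}]$ runs over all points. Both spaces have dimension $4$, so it suffices to show that $\bc_f\in\C_{\theta,\mu}$.

Every $F$-linear map $K\to F$ has the shape $w\mapsto aw+\bar a\bar w$ with $a\in K$. Hence $f(w)$ is a $K$-linear combination of $w^{\sigma+1}$, $\bar w^{\sigma+1}$, $w^\sigma\bar w$ and $\bar w^\sigma w$. Therefore $\bc_f$ is a $K$-linear combination of the vectors $(\gamma^{-i})_{i=0}^{n-1}$ with $\gamma\in\Gamma$. For each such $\gamma$,
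\[
(X-\gamma)\sum_{i=0}^{n-1}\gamma^{-i}X^i=\gamma^{1-n}(X^n-\eta).
\]
So $X^n-\eta$ divides $h(X)\bc_f(X)$, as (\ref{eq-check}) requires.
\end{proof}

The main theorem is now a matter of counting.

\begin{theorem}\label{thm-main}
Put $M=(Q-1)(Q^3-Q)$.
\begin{enumerate}
\item[{\rm (i)}] $\C_{\theta,\mu}$ is a $[Q+1,4,Q-r]$ code with weight enumerator
\[
1+\frac{M}{r^3-r}z^{Q-r}+\frac{(Q^2-1)(rQ^2+rQ-2Q^2)}{2(r-1)}z^{Q-1}+\frac{(Q^2-1)(Q^2-Q+r)}{r}z^{Q}+\frac{rM}{2(r+1)}z^{Q+1}.
\]
Its codewords of weight $Q-r$ support a $3$-$(Q+1,Q-r,\lambda)$ design, where
\[
\lambda=\frac{(Q-r)(Q-r-1)(Q-r-2)}{r^3-r}.
\]
The complementary design is a Steiner system $S(3,r+1,Q+1)$, namely the spherical geometry.
\item[{\rm (ii)}] $\C_{\theta,\mu}^\perp$ is a $[Q+1,Q-3,4]$ code, and its codewords of weight $4$ support a $3$-$(Q+1,4,r-2)$ design.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify position $i$ with the point $[\theta^{-i}]$. By Lemma~\ref{lem-code}, the statements of Lemma~\ref{lem-three} apply to codewords.

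(i) A nonzero codeword has $0$, $1$, $2$ or $r+1$ zeros. The zero sets of size $r+1$ are the sublines, and these form an $S(3,r+1,Q+1)$. So the minimum weight is $Q-r$, and the supports of that weight are the complements of the sublines. They are permuted by a triply transitive group and hence form a $3$-design. Applying (\ref{eq-blocks}) to the Steiner system gives $b=(Q^3-Q)/(r^3-r)$, and applying it to the complements gives $\lambda$.

Let $N_j$ be the number of nonzero codewords with exactly $j$ zeros. For $t\le3$, exactly $Q^{4-t}-1$ nonzero codewords vanish at $t$ given positions. Counting the nonzero codewords together with an ordered $t$-tuple of distinct zeros, for $t=3,2,1,0$, gives
\begin{align*}
(r+1)r(r-1)N_{r+1}&=(Q+1)Q(Q-1)\cdot(Q-1),\\
2N_2+(r+1)rN_{r+1}&=(Q+1)Q\cdot(Q^2-1),\\
N_1+2N_2+(r+1)N_{r+1}&=(Q+1)\cdot(Q^3-1),\\
N_0+N_1+N_2+N_{r+1}&=Q^4-1.
\end{align*}
Solving from the top down, we get
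\[
N_{r+1}=\frac{M}{r^3-r},\quad
N_2=\frac{Q(Q+1)(Q^2-1)}{2}-\frac{M}{2(r-1)},\quad
N_1=Q^2-1+\frac Mr,\quad
N_0=\frac{rM}{2(r+1)}.
\]
These are the stated coefficients, as $A_{Q+1-j}=N_j$.

(ii) The dual has dimension $Q-3$. Any three columns of a generator matrix of $\C_{\theta,\mu}$ are independent by Lemma~\ref{lem-three}, so the dual has no nonzero word of weight below $4$. Four positions therefore support a dual codeword if and only if their columns are dependent. As the matrix has four rows, this holds if and only if a nonzero codeword vanishes at these positions, that is, if and only if they lie on a subline. Three positions lie on exactly one subline, which leaves $r-2>0$ choices for the fourth.
\end{proof}

\section{The cyclic and negacyclic codes supporting 3-designs}\label{sec-three}

In this section $p$ is odd and $q=p^m$. To recognize a code as $\C_{\theta,\mu}$, we only have to exhibit $\theta$ and $\mu$.

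\subsection{The family of cyclic codes}

Let $1\le s<m$, and let $\beta\in\gf(q^2)$ have order $q+1$. Following \cite{WTD23}, let $\C(\frac{p^s-1}{2},\frac{p^s+1}{2})$ be the cyclic code of length $q+1$ over $\gf(q)$ whose check polynomial is the product of the minimal polynomials of $\beta^{(p^s-1)/2}$ and $\beta^{(p^s+1)/2}$.

\begin{theorem}[{\cite[Theorem 13]{WTD23}}]\label{thm-cyclic}
Let $\ell=\gcd(m,s)$. All conclusions of Theorem~\ref{thm-main} hold for $\C(\frac{p^s-1}{2},\frac{p^s+1}{2})$, with $Q=q$ and $r=p^\ell$. In particular, if $p^\ell=3$, the dual codewords of weight $4$ support an $S(3,4,q+1)$.
\end{theorem}

\begin{proof}
Take $Q=q$ and $\sigma=p^s$. Since $K^*$ is cyclic of order $(q-1)(q+1)$, we can write $\beta=\theta^{1-q}=\theta/\bar\theta$. Then $\theta^i\in F$ if and only if $\beta^i=1$, so $[\theta]$ generates $K^*/F^*$. Put $\mu=(\theta\bar\theta)^{-(\sigma+1)/2}\in F^*$. From $\beta=\theta^2/(\theta\bar\theta)$ we obtain
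\[
\beta^{(\sigma+1)/2}=\mu\theta^{\sigma+1}\qquad\text{and}\qquad\beta^{(\sigma-1)/2}=\mu\theta^\sigma\bar\theta .
\]
This is one element from each pair in (\ref{eq-roots}), and $\eta=1$. So the code is $\C_{\theta,\mu}$.
\end{proof}

\begin{remark}
In \cite{WTD23} the index of the dual design is written as $(r^5-2r^4-2r^3+4r^2+r-2)/(r^2-1)^2$ with $r=p^\ell$. The numerator is $(r-2)(r^2-1)^2$, so this agrees with Theorem~\ref{thm-main}.
\end{remark}

\subsection{The two families of negacyclic codes}

Let $m\ge1$, let $\alpha$ be a primitive element of $\gf(q^4)$, and put $\delta=\alpha^{(q^2-1)/2}$, so that $\delta^{q^2+1}=-1$. For $j=q^2\pm q+1$, let $\C(1,j)$ be the negacyclic code of length $q^2+1$ over $\gf(q^2)$ whose check polynomial is the product of the minimal polynomials of $\delta$ and $\delta^j$ over $\gf(q^2)$.

\begin{theorem}[{\cite[Theorems 22 and 32]{WTD23}}]\label{thm-nega}
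Let $\C=\C(1,q^2+q+1)$ if $q\equiv1\pmod4$, and let $\C=\C(1,q^2-q+1)$ if $q\equiv3\pmod4$.
\begin{enumerate}
\item[{\rm (i)}] $\C$ is a $[q^2+1,4,q^2-q]$ code with weight enumerator
\[
1+(q^5-q)z^{q^2-q}+\frac{q^3(q-1)(q^4-1)}{2}\big(z^{q^2-1}+z^{q^2+1}\big)+(q^4-1)(q^3-q+1)z^{q^2}.
\]
Its codewords of weight $q^2-q$ support a $3$-$(q^2+1,q^2-q,(q^2-q-1)(q-2))$ design, whose complementary design is the spherical geometry $S(3,q+1,q^2+1)$.
\item[{\rm (ii)}] $\C^\perp$ is a $[q^2+1,q^2-3,4]$ code, and its codewords of weight $4$ support a $3$-$(q^2+1,4,q-2)$ design.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Q=q^2$ and $\sigma=q$, so that $r=q$. Let $k$ be the odd one of $(q+1)/2$ and $(q-1)/2$, and put $\theta=\alpha^k$. As $q^2+1\equiv2\pmod k$, we have $\gcd(k,n)=1$. So $[\theta]$ generates $K^*/F^*$.

If $q\equiv1\pmod 4$, then $k=(q+1)/2$. With $\mu=(\theta\bar\theta)^{-1}$,
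\[
\delta=\theta^{q-1}=\mu\theta^q\bar\theta\qquad\text{and}\qquad\delta^{q^2+q+1}=\theta^{q^3-1}=\mu\bar\theta^{q+1}.
\]
If $q\equiv3\pmod 4$, then $k=(q-1)/2$. With $\mu=1$,
\[
\delta=\mu\theta^{q+1}\qquad\text{and}\qquad\delta^{q^2-q+1}=\theta^{q^3+1}=\mu\bar\theta^q\theta .
\]
In each case this is one element from each pair in (\ref{eq-roots}), and $\eta=-1$. So $\C=\C_{\theta,\mu}$, and the assertions are those of Theorem~\ref{thm-main} with $Q=q^2$ and $r=q$.
\end{proof}

\begin{example}
Over $\gf(9)$, the cyclic code $\C(1,2)$ of Theorem~\ref{thm-cyclic} and the negacyclic code $\C(1,7)$ of Theorem~\ref{thm-nega} both have $Q=9$ and $\sigma=r=3$. Each is a $[10,4,6]$ code with weight enumerator
\[
1+240z^6+2160z^8+2000z^9+2160z^{10}.
\]
Its $30$ supports of size $6$ form a $3$-$(10,6,5)$ design. Their complements form an $S(3,4,10)$ and are the supports of the dual codewords of weight $4$.
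\end{example}

\begin{remark}
The argument has two further consequences.
\begin{itemize}
\item By Lemma~\ref{lem-code}, the code $\C_{\theta,\mu}$ depends only on $Q$ and $\sigma$, up to permuting and scaling coordinates. So the negacyclic code of Theorem~\ref{thm-nega} is monomially equivalent to the cyclic code $\C(\frac{q-1}{2},\frac{q+1}{2})$ over $\gf(q^2)$.
\item The proof of Theorem~\ref{thm-nega} works for any prime power $q>2$ and any odd divisor $k$ of $q\pm1$, with $\theta=\alpha^k$ and $\delta=\theta^{q\mp1}$. Only the constant $\eta$ changes. This gives the parameters, weights and designs of the two constacyclic families in \cite{HLWZ26}.
\end{itemize}
\end{remark}

\section{Summary and concluding remarks}\label{sec-final}

Theorems 13, 22 and 32 of \cite{WTD23} have been proved in full as instances of Theorem~\ref{thm-main}. The separate results of that paper on subfield subcodes were not considered. The simplification lies in three places.
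\begin{itemize}
\item The three evaluations in Lemma~\ref{lem-three} give the possible weights, the dual distance and the blocks together. They replace the root counts and determinant computations of \cite{WTD23,WQH26,HLWZ26}.
\item Lemma~\ref{lem-code} describes the code over its own alphabet. No case analysis on $2$-adic orders of $s$ and $m$ is needed, and the three families differ only in the choice of $\theta$ and $\mu$.
\item The blocks are known explicitly, so the Assmus--Mattson theorem and the fifth power moment are not needed. The first four moments appear only as a triangular system obtained by direct counting.
\end{itemize}
The identification of the Steiner system with the spherical geometry, due to \cite{WQH26} for the cyclic family, needs no additional argument and holds for the negacyclic families as well.

\end{document}
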